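\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LTL}{\textup{LTL}}
\newcommand{\coUBA}{\textup{coUBA}}
\newcommand{\btran}[1]{\xhookrightarrow{#1}}
\newcommand{\until}{\mathbin{\mathsf{U}}}

\title{LTL Model Checking Branching Processes by Counting Returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-type branching process generates a random infinite tree. Kiefer,
Semukhin and Widdershoven showed that it is PSPACE-complete to decide whether,
almost surely, all branches of this tree satisfy a given LTL formula. We give a
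short proof of their theorem. It counts the nodes at which an unambiguous
B\"uchi automaton returns to a fixed state, and it needs neither determinization
nor the extinction theory of multi-type processes. The proof also corrects the
criterion that the original algorithm applies in the critical case.
\end{abstract}

\section{Introduction}

Model checking against linear temporal logic (LTL) is PSPACE-complete for finite
transition systems~\cite{SC85}. The same is true for finite Markov chains, where
the formula is required to hold with probability~$1$~\cite{CY95}. Both upper
bounds can be obtained by translating the formula into a B\"uchi automaton and
inspecting a product graph~\cite{VW86,CSS03}.

Branching processes (BPs) contain both models. A BP grows a tree in which every
node has a type and chooses its children at random according to that type.
Transition systems correspond to BPs with one rule per type, and Markov chains to
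BPs with one child per node. As an example, take the rules
\begin{equation}\label{eq:example}
X \btran{1/2} YZ \qquad X \btran{1/2} D \qquad
Y \btran{1} X \qquad Z \btran{1} X \qquad D \btran{1} D
\end{equation}
with start type~$X$. An $X$-node has zero or two $X$-grandchildren, with equal
probability. Such a population dies out almost surely, so almost surely every
branch reaches~$D$. If instead the only rule for~$X$ were $X \btran{1} Y$, the
mean number of $X$-grandchildren would still be~$1$, but $D$ would never appear.
An algorithm must therefore compute with expectations, and it must also tell these
two borderline cases apart.

The problem $\P(\LTL)=1$ asks whether almost surely all branches satisfy a given
formula. Kiefer, Semukhin and Widdershoven~\cite{KSW21} showed that it is
PSPACE-complete. They translate the negated formula into an unambiguous B\"uchi
automaton and compare the spectral radius~$\rho$ of a product matrix with~$1$.
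Their justification has three stages. First, a subset construction yields a new,
exponentially larger BP, and the B\"uchi condition is removed with the help of a
second deterministic automaton and a lemma from~\cite{CDK12}. Second, extinction
of multi-type BPs is characterized using~\cite{EY09,EGK13}. Third, an eigenvector
is lifted to the subset construction, and the components of the new BP are
examined case by case.

In this paper we keep the matrix and dispense with all three stages. We fix an
accepting vertex of the product and count the nodes at depth~$n$ at which the
automaton can return to it. Three observations about this number~$Z_n$ suffice.
\begin{enumerate}
\item By a union bound, an accepted branch requires $\rho\ge1$. If two returns can
occur at the same depth, the bound is strict and $\rho>1$ is required.
\item If $\rho>1$, then $\E Z_n>1$ for some~$n$. Iterating returns at depth~$n$
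gives a supercritical single-type Galton--Watson process, whose infinite lines of
descent are accepted branches.
\item If $\rho=1$ and always $Z_n\le1$, then $\E Z_n$ is the probability of a
return at depth~$n$, and this probability does not tend to~$0$.
\end{enumerate}
The resulting key lemma (Lemma~\ref{lem:key}) is proved in about a page, from the
Perron--Frobenius theorem and the survival of supercritical Galton--Watson
processes.

\begin{remark}
For $\rho=1$ our criterion differs from the ``proper branching'' test
of~\cite{KSW21}, and it has to. That test looks at one automaton state at a time,
whereas two children of a node may be entered from two different states.
Appendix~\ref{app:example} shows that the test gives a wrong answer for the
BP~\eqref{eq:example} and a four-state automaton. The statement of their main
theorem is unaffected.
\end{remark}

\paragraph{Related work.}
Model checking of BPs against deterministic parity automata was studied
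in~\cite{CDK12}; it yields a 2EXPTIME bound for our problem. The closest work
is~\cite{KSW21}, which contains the only earlier proof of the PSPACE bound that we
know of. From it we take the product matrix, the reduction to one accepting vertex
(Lemma~\ref{lem:one}), the general form of the criterion, and the route to PSPACE
through an NC algorithm. No result of that paper is used without proof. The
spectral analysis of unambiguous automata, including the probabilistic reading of
matrix powers, was developed for Markov chains by Baier et al.~\cite{BKKMW23}.

Our other tools are classical. Embedded Galton--Watson processes are a standard
device for branching random walks~\cite{Kin75,Big77}. The strict union bound is a
version of the convexity argument for the extinction of critical
processes~\cite{Har63}. Searching a graph of pairs of states is the usual way to
test automata for ambiguity; see, e.g.,~\cite{WS91}. The sign test in
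Lemma~\ref{lem:radius} is a variant of a stability criterion for positive linear
systems~\cite{FR00}. Our contribution is to apply these tools directly to the
returns of the automaton.

\section{Preliminaries}

\paragraph{Branching processes.}
A BP~$\B$ consists of a finite set~$\Gamma$ of types, a start type~$X_0$, and
finitely many rules $X\btran{p}w$ with $X\in\Gamma$ and $w\in\Gamma^+$. The
probabilities~$p$ are positive rationals, and for each~$X$ they sum to~$1$. The
expected number of $Y$-children of an $X$-node is
\[
m(X,Y) := \sum_{X\btran{p}w} p\,|w|_Y ,
\]
where $|w|_Y$ counts the occurrences of~$Y$ in~$w$.

\paragraph{Trees and probabilities.}
Under the measure~$\P_X$, the root has type~$X$, and every node independently
draws a rule for its type, whose right-hand side lists the types of its children.
Every finite prefix of a tree that obeys the rules has positive probability. We
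use the \emph{branching property}: given the tree down to depth~$n$, the subtrees
at the nodes of depth~$n$ are independent, and the subtree at a $Y$-node has
law~$\P_Y$. A \emph{branch} is an infinite path from the root, read as a word
in~$\Gamma^\omega$. Measures are taken to be complete. The events below that assert
the existence of an infinite path are analytic sets, and hence measurable.

A \emph{Galton--Watson process} starts with one individual, and all individuals
have independent, identically distributed numbers of offspring. If the offspring
mean is finite and greater than~$1$, then with positive probability all
generations are nonempty~\cite[Chapter~I]{AN72}.

\paragraph{Automata.}
A B\"uchi automaton $\A=(Q,\Gamma,\delta,Q_0,F)$ has transitions
$q\xrightarrow{X}r$ for $(q,X,r)\in\delta$. A run is accepting if it starts
in~$Q_0$ and visits~$F$ infinitely often. The automaton is \emph{unambiguous} (a
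UBA) if no word has two accepting runs.

\paragraph{Problems.}
An instance of $\P(\LTL)=1$ is a BP and an LTL formula~$\varphi$ whose atoms are
types. The question is whether, $\P_{X_0}$-almost surely, every branch
satisfies~$\varphi$. An instance of $\P(\coUBA)=1$ is a BP and a UBA~$\A$. The
question is whether, $\P_{X_0}$-almost surely, no branch is accepted by~$\A$.

\paragraph{Complexity Classes.}
NC refers to logspace-uniform circuits of polynomial size and polylogarithmic
depth. Graph reachability and iterated sums and products of integers are in
NC~\cite{Pap94}, and so is computing the characteristic polynomial of an integer
matrix~\cite{Ber84}. Every problem in NC is decidable in polylogarithmic
space~\cite{Bor77}.

\paragraph{Matrices.}
Let $M$ be a nonnegative square matrix with spectral radius~$\rho$. We use the
following parts of Perron--Frobenius theory~\cite[Chapter~2]{BP94}. The
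number~$\rho$ is an eigenvalue of~$M$. If the graph of the positive entries of~$M$
is strongly connected, then $yM=\rho y$ for a row vector~$y$ with all entries
positive, and every proper principal submatrix of~$M$ has spectral radius less
than~$\rho$.

\begin{lemma}\label{lem:radius}
The spectral radius~$\rho$ of a nonnegative rational matrix~$M$ can be compared
with~$1$ in NC.
\end{lemma}
\begin{proof}
Let $\chi(z):=\det(zI-(M-I))$. This polynomial is monic, and $\rho-1$ is one of its
roots. If $\rho>1$, then $\chi$ has a positive root, and so it has a negative
coefficient. If $\rho\le1$, all roots have real part at most~$0$, so $\chi$ is a
product of linear and quadratic real polynomials with nonnegative coefficients.
Thus $\rho>1$ exactly when some coefficient is negative. If none is, then $\rho=1$
exactly when $\chi(0)=0$. Scaling $M-I$ by a positive common denominator preserves
the signs of the coefficients, so these signs can be computed in NC.
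\end{proof}

\section{Basic Results}\label{sec:basic}

Fix a BP~$\B$ and a B\"uchi automaton~$\A$. In this section we express acceptance
of a branch in terms of a weighted graph.

\subsection{The Product Graph}

The graph~$G$ has vertex set $Q\times\Gamma$. It has an edge $(q,X)\to(r,Y)$ of
weight $m(X,Y)$ whenever $q\xrightarrow{X}r$ and $m(X,Y)>0$. A vertex $t=(q,X)$ has
\emph{type}~$X$, and we write $\P_t$ for~$\P_X$. It is \emph{initial} if $q\in Q_0$
and $X=X_0$, and \emph{accepting} if $q\in F$.

A \emph{thread} in a tree is a finite or infinite sequence
$(v_0,t_0)(v_1,t_1)\cdots$ such that each node~$v_{i+1}$ is a child of~$v_i$, the
sequence $t_0t_1\cdots$ is a path in~$G$, and $v_i$ has the same type as~$t_i$. So
a thread is a path in the tree together with a run of~$\A$ along it. Its length is
its number of steps. A thread \emph{from~$t$} is one that starts with
$(\text{root},t)$. An infinite thread is \emph{$s$-recurrent} if it visits the
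vertex~$s$ infinitely often. Since $G$ is finite, a branch is accepted by~$\A$
exactly when it carries an $s$-recurrent thread from an initial vertex, for some
accepting~$s$.

\begin{lemma}\label{lem:count}
Let $W$ be the weight matrix of the subgraph of~$G$ induced by a set~$S$, and let
$t,u\in S$. Under~$\P_t$, the expected number of threads of length~$n$ from~$t$
that stay in~$S$ and end in~$u$ is $(W^n)_{t,u}$.
\end{lemma}
\begin{proof}
Use induction on~$n$. Given the tree down to depth~$n$, a thread of length~$n$
that ends in~$u'$ has on average $W_{u',u}$ one-step extensions that end in~$u$.
\end{proof}

\subsection{Reduction to One Vertex}

Call a vertex a \emph{candidate} if it is accepting, is reachable from an initial
vertex, and lies on a cycle of~$G$.

\begin{lemma}\label{lem:one}
Some branch is accepted with positive $\P_{X_0}$-probability if and only if, for
some candidate~$s$, an $s$-recurrent thread from~$s$ exists with positive
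$\P_s$-probability.
\end{lemma}
\begin{proof}
An accepted branch carries an $s$-recurrent thread for some candidate~$s$. If this
thread visits~$s$ at node~$v$, then the subtree at~$v$ has an $s$-recurrent thread
from~$s$. There are only countably many possible pairs~$(v,s)$, so the branching
property gives the ``only if'' direction.

Conversely, let $G$ have a path of length~$n$ from an initial vertex~$t$ to~$s$. By
Lemma~\ref{lem:count}, with positive probability some thread of length~$n$ from~$t$
ends in~$s$. By the branching property, it extends to an $s$-recurrent thread with
positive probability.
\end{proof}

\section{Co-Unambiguous B\"uchi Automata}\label{sec:uba}

This section contains the core of the argument. We prove:

\begin{proposition}\label{prop:uba}
One can decide $\P(\coUBA)=1$ in NC.
\end{proposition}

Let $\A$ be unambiguous, and fix a candidate~$s$. Let $C$ be the strongly
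connected component of~$s$ in~$G$, let $M$ be its weight matrix, and let $\rho$ be
the spectral radius of~$M$. For $t\in C$ define
\[
x_t := \P_t(\text{there is an $s$-recurrent thread from~$t$}).
\]
Every such thread stays in~$C$. By Lemma~\ref{lem:one}, our task is to decide
whether $x_s>0$.

Consider a tree whose root has the type of~$s$. A node~$v$ is a \emph{return} if
some thread from~$s$ ends in~$(v,s)$. Let $Z_n$ be the number of returns at
depth~$n$. Say that $s$ \emph{forks} if $\P_s(Z_n\ge2)>0$ for some~$n$.

\begin{lemma}\label{lem:key}
We have $x_s>0$ if and only if $\rho>1$, or $\rho=1$ and $s$ does not fork.
\end{lemma}
\begin{proof}
Let $y$ be a positive row vector with $yM=\rho y$ whose entries sum to~$1$.

\medskip\noindent\emph{``Only if.''}
Let $t\in C$ and $n\ge1$, and condition on the tree down to depth~$n$. For each
thread~$\pi$ of length~$n$ from~$t$ that stays in~$C$, let $E_\pi$ be the event
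that $\pi$ extends to an $s$-recurrent thread. If $\pi$ ends in~$(v,u)$, then
$E_\pi$ depends only on the subtree at~$v$ and has conditional probability~$x_u$.
An $s$-recurrent thread from~$t$ exists exactly when some~$E_\pi$ occurs. Applying
the union bound and taking expectations with Lemma~\ref{lem:count}, we get
\[
x_t \le (M^nx)_t .
\]
Now let $t=s$. When $Z_n\ge2$, two of the events~$E_\pi$ belong to different
returns. They are conditionally independent and have probability~$x_s$ each, so the
union bound overcounts by at least~$x_s^2$. Hence
\[
x_s + x_s^2\,\P_s(Z_n\ge2) \le (M^nx)_s .
\]
Adding these inequalities with the weights~$y_t$ gives
\begin{equation}\label{eq:strict}
yx + y_s\,x_s^2\,\P_s(Z_n\ge2) \le \rho^n\,yx .
\end{equation}
If $x_s>0$, then $yx>0$, and \eqref{eq:strict} forces $\rho\ge1$. If moreover
$\rho=1$, it forces $\P_s(Z_n\ge2)=0$ for all~$n$.

\medskip\noindent\emph{``If.''}
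Write $s=(f,X)$. Each return~$v$ is reached by only one thread from~$s$
to~$(v,s)$. Indeed, two such threads would give two different paths of~$\A$ from
$f$ to~$f$ on the same nonempty word~$w$. As $f$ is accepting and is reached
from~$Q_0$ on some word~$w_0$, the word $w_0w^\omega$ would have two accepting
runs. This is our only use of unambiguity. Threads from $s$ to~$s$ stay in~$C$, so
Lemma~\ref{lem:count} yields
\[
\E Z_n = (M^n)_{s,s}.
\]
Since $\sum_t y_t(M^n)_{t,s}=y_s\rho^n$, for each~$n$ some $t\in C$ satisfies
$(M^n)_{t,s}\ge y_s\rho^n$. For each $t \in C$ fix~$k_t$ with $(M^{k_t})_{s,t}>0$,
and put $c:=y_s\min_t(M^{k_t})_{s,t}>0$. From
$(M^{k_t+n})_{s,s}\ge(M^{k_t})_{s,t}(M^n)_{t,s}$ we obtain:
\begin{equation}\label{eq:growth}
\text{for every $n$ there is $n'\ge n$ with } \E Z_{n'}\ge c\rho^n .
\end{equation}

\begin{itemize}
\item Suppose $\rho>1$. By~\eqref{eq:growth} there is $n\ge1$ with $\E Z_n>1$. Let
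the root be an individual, and let the offspring of an individual be the returns at
depth~$n$ of its own subtree. The individuals of generation~$k$ are distinct
$X$-nodes at depth~$kn$. By the branching property, we thus have a Galton--Watson
process with offspring distributed as~$Z_n$, and it survives with positive
probability. In that event K\"onig's lemma gives an infinite line of descent.
Concatenating the threads along this line gives an $s$-recurrent thread from~$s$.
So $x_s>0$.

\item Suppose $\rho=1$ and $s$ does not fork. Then $\P_s(Z_n\ge1)=\E Z_n$, which
by~\eqref{eq:growth} is at least~$c$ for infinitely many~$n$. The events ``some
thread of length~$n$ from~$s$ stays in~$C$'' decrease with~$n$, so their
intersection has probability at least~$c$. On this intersection, K\"onig's lemma
gives an infinite thread from~$s$ that stays in~$C$.

It remains to see that such threads are almost surely $s$-recurrent. This is clear
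if $C=\{s\}$. Otherwise, delete row and column~$s$ from~$M$. The resulting matrix
has spectral radius less than~$1$, so its powers tend to~$0$. By
Lemma~\ref{lem:count}, for each $t \in C\setminus\{s\}$ the $\P_t$-probability of
an infinite thread from~$t$ within $C\setminus\{s\}$ is therefore~$0$. Applying
this to the subtrees at all of the countably many nodes, we see that almost surely
no infinite thread in~$C$ eventually avoids~$s$. So $x_s\ge c$. \qedhere
\end{itemize}
\end{proof}

To finish, we check that the criterion can be evaluated in NC.

\begin{proof}[Proof of Proposition~\ref{prop:uba}]
By Lemma~\ref{lem:one}, the answer is ``yes'' exactly when no candidate satisfies
the condition of Lemma~\ref{lem:key}. The candidates and their components are found
by graph reachability, and we treat them in parallel. Lemma~\ref{lem:radius}
compares $\rho$ with~$1$.

To test whether $s$ forks, follow two threads in lockstep, with one bit recording
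whether they have moved to different nodes. Formally, take the graph on
$C\times C\times\{0,1\}$ with an edge $(t,t',b)\to(u,u',b')$ if $t\to u$ and
$t'\to u'$ are edges of~$G$ and one of the following holds:
\begin{itemize}
\item $b=b'=0$, and $u$ and~$u'$ have the same type;
\item $b=0$, $b'=1$, and some rule for the type of~$t$ has the types of $u$
and~$u'$ at two different positions of its right-hand side;
\item $b=b'=1$.
\end{itemize}
The threads to two different returns of equal depth trace a path from $(s,s,0)$ to
$(s,s,1)$. Conversely, given such a path, choose at each node on the two threads a
rule that provides the required child or children. This produces a finite prefix
with two returns of equal depth, and the prefix has positive probability. So
forking is also a reachability question.
\end{proof}

\section{LTL}

The main theorem now follows by the standard translation of formulas into
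automata.

\begin{theorem}[\cite{KSW21}]\label{thm:main}
Deciding $\P(\LTL)=1$ is PSPACE-complete.
\end{theorem}
\begin{proof}
It is PSPACE-hard to decide whether all executions of a finite transition system
without deadlocks satisfy an LTL formula~\cite{SC85}. Given such a system, take its
states as types, and give a state~$X$ with successors $Y_1,\dots,Y_k$ the single
rule $X\btran{1}Y_1\cdots Y_k$. Replace each atomic proposition by the disjunction
of the states in which it holds. This BP generates a single tree, whose branches
are the executions. Hardness follows.

For membership, let $\B$ and~$\varphi$ be given. A machine with polynomial work
space can output a UBA for~$\neg\varphi$, of at most exponential
size~\cite{VW86,CSS03}; Appendix~\ref{app:ltl} recalls the construction. We must
decide whether almost surely no branch is accepted by this UBA. By
Proposition~\ref{prop:uba}, this takes space polylogarithmic in the size of $\B$
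and the UBA, which is polynomial in the size of $\B$ and~$\varphi$. The UBA is
never stored: each of its bits is recomputed when it is needed.
\end{proof}

\section{Conclusions}

We have derived the PSPACE bound for $\P(\LTL)=1$, and the NC bound for
$\P(\coUBA)=1$, from the numbers~$Z_n$ of returns to a single vertex. Their
expectations are entries of matrix powers, and whether they can exceed~$1$ is a
reachability question. These two pieces of information decide whether an accepted
branch exists with positive probability. We have not revisited the
probability-zero problems of~\cite{KSW21}, whose proofs use different ideas.

\appendix

\section{Forking and Proper Branching}\label{app:example}

This appendix is not needed for Theorem~\ref{thm:main}. In our notation,
\cite[Section~5]{KSW21} says that $C$ has \emph{proper branching} if a single
vertex $(q,X)\in C$ has edges to vertices of~$C$ whose types occur at two different
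positions of one rule for~$X$. The key lemma of that section, combined with the
determinization lemma of their Section~4, asserts that $x_s>0$ whenever $\rho=1$
and there is no proper branching. Here is a counterexample.

Take the BP~\eqref{eq:example}. Let $\A$ have the states $a_Y,a_Z,b_Y,b_Z$, all
accepting, with $a_Y,a_Z$ initial and with transitions
\[
a_U\xrightarrow{X}b_U \quad\text{and}\quad b_U\xrightarrow{U}a_V
\qquad\text{for all } U,V\in\{Y,Z\}.
\]
This automaton accepts $(XY+XZ)^\omega$ by guessing the letter that follows
each~$X$, and it is unambiguous. The component of $s=(a_Y,X)$ is
\[
C=\{(a_Y,X),\ (a_Z,X),\ (b_Y,Y),\ (b_Z,Z)\}.
\]
Within~$C$, each $(a_U,X)$ has one outgoing edge, of weight~$1/2$, and each
$(b_U,U)$ has two, of weight~$1$. So $M$ fixes the positive column vector
$(1,1,2,2)$, and $\rho=1$. There is no proper branching: the only rule with two
positions is $X\btran{1/2}YZ$, and no vertex of type~$X$ has edges to both a
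$Y$-vertex and a $Z$-vertex of~$C$. Yet $x_s=0$, because almost surely every branch
reaches~$D$.

Lemma~\ref{lem:key} gives the right answer. The paths $XYXYX$ and $XYXZX$ can occur
in the same tree, and both end in returns, so $s$ forks. The step of~\cite{KSW21}
that fails is the claim that, without proper branching, the mean matrix of a bottom
component of the subset construction has row sums at most~$1$. Here the subset
$\{(a_Y,X),(a_Z,X)\}$ can have two nonempty children, although neither of its
elements can.

\section{From LTL to Unambiguous Automata}\label{app:ltl}

For completeness we recall the classical construction~\cite{VW86}, whose
unambiguity was noted in~\cite{CSS03}. Let $\psi$ be built from types using $\neg$,
$\wedge$, $\bigcirc$ (next) and $\until$ (until), and let $\Phi$ be its set of
subformulas. For $A,B\subseteq\Phi$ put $A\xrightarrow{X}B$ if the following hold
for all formulas in~$\Phi$ of the forms shown:
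\begin{align*}
Y\in A &\iff Y=X, &
\neg\alpha\in A &\iff \alpha\notin A,\\
\alpha\wedge\beta\in A &\iff \alpha,\beta\in A, &
{\bigcirc}\alpha\in A &\iff \alpha\in B,
\end{align*}
\[
\alpha\until\beta\in A \iff
\beta\in A \text{ or } (\alpha\in A \text{ and } \alpha\until\beta\in B).
\]
Let $F_0:=2^\Phi$. For the $j$th until-formula $\alpha\until\beta$ in~$\Phi$, where
$1\le j\le k$, let
$F_j:=\{A \mid \beta\in A \text{ or } \alpha\until\beta\notin A\}$. Call a run
$A_0A_1\cdots$ \emph{fair} if it visits every~$F_j$ infinitely often.

Every word has exactly one fair run, in which $A_i$ is the set of subformulas that
hold at position~$i$. This sequence is clearly a fair run. Uniqueness follows by
induction on subformulas, where only $\alpha\until\beta$ needs an argument. If it
holds at position~$i$, apply the last equivalence backwards from the first position
at or after~$i$ where $\beta$ holds; this gives $\alpha\until\beta\in A_i$. If
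$\alpha\until\beta\in A_i$, the same equivalence keeps both $\alpha$ and
$\alpha\until\beta$ in the run until $\beta$ appears, and fairness makes $\beta$
appear.

The UBA has states $(A,j)$ with $0\le j\le k$. In each transition the counter~$j$
advances modulo $k+1$ if $A\in F_j$, and otherwise stays unchanged. The states
$(A,0)$ are accepting, and those with $\psi\in A$ are initial. The counter is
determined by the underlying run, and it equals~$0$ infinitely often exactly when
that run is fair. So the automaton is unambiguous and accepts precisely the models
of~$\psi$. Its states have polynomial length and its transitions can be recognized
in polynomial time. It can therefore be written out using polynomial work space.

\end{document}
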